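\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\Buy}{\textsc{Buy}}
\newcommand{\Sell}{\textsc{Sell}}
\newcommand{\Half}{\textsc{Half}}
\newcommand{\Descend}{\textsc{Descend}}

\title{Eliminating Miner Extractable Value\\ via Randomized Verifiable Sequencing Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liquidity pool exchanges execute transactions one at a time, and miners profit by choosing the order. Ferreira and Parkes proposed to constrain this choice with a verifiable sequencing rule. They proved that every deterministic rule leaves the miner risk-free profits, gave price guarantees for a single pool with two tokens, and asked what is possible with randomness or with more tokens. Later work removed the miner's profits by replacing sequential execution with batch settlement.

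We show that, in expectation, sequencing alone suffices. We give a randomized sequencing rule that can be computed and verified in polynomial time. It applies to any number of tokens and pools, and to transactions that are arbitrary programs. Whatever block the miner builds, (1) its expected profit at the rule's reference prices is at most what it could earn with no users present, and (2) the expected slippage of each transaction is bounded by the price movement from the opening to the close of the block. In particular, if the opening state has no arbitrage, the miner has no risk-free profit. For $m$ market orders in a smooth pool with $d+1$ tokens, we can further require that in every realized ordering the price displacement exceeds that of the closing state by at most the effect of $O(\sqrt d\log m)$ orders. This is optimal up to the logarithm. In contrast, the guarantee of Ferreira and Parkes is unattainable with three tokens, and every shuffle that ignores the content of the block admits unbounded expected profits.
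\end{abstract}

\section{Introduction}\label{sec:intro}

A liquidity pool exchange such as Uniswap holds reserves of several tokens and accepts any trade that preserves a potential function of the reserves. Each trade moves the price for the next one. The miner, who decides which transactions enter a block and how they are ordered, can therefore buy just before a user and sell just after. This is a \emph{sandwich attack}, and profits of this kind are called \emph{miner extractable value} (MEV)~\cite{daian}.

Ferreira and Parkes~\cite{fp} introduced \emph{verifiable sequencing rules} as a defense that leaves the exchange unchanged. The miner still picks the content of the block, but the ordering must obey a rule that anyone can check. For one pool with two tokens, their Greedy Sequencing Rule ensures that each user either trades at least as well as if it were alone in the block, or is of no benefit to the miner. They also proved that every deterministic rule leaves the miner a risk-free profit on some block. Among their open questions are the following. Can a randomized rule remove these profits? What can be guaranteed with three or more tokens? Which rule minimizes a miner's real-valued utility?

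Subsequent work has confirmed the limits of the known rule and moved to a different model. Under the Greedy Sequencing Rule without fees, a miner can collect the entire slippage of every user by trading right behind it~\cite{li}. Chan, Wu and Shi~\cite{cws} eliminate risk-free profits with a new two-token exchange that settles a block as a batch, and recent work on MEV-resilient exchanges follows them~\cite{trilemma,otter,tight}.

We return to sequential execution and answer the three questions. In our \emph{Lottery Sequencing Rule}, the miner commits to a block together with a short lottery over its orderings. The lottery must pass a public test, and a random beacon then draws the ordering. Our findings are as follows.
\begin{enumerate}
\item \textbf{Theorems~\ref{thm:three} and~\ref{thm:shuffle}.} The two obvious approaches fail. With three tokens, there is a block of four orders for which no ordering has the guarantee of the Greedy Sequencing Rule. Under any shuffle that ignores the content of the block, a sandwich of a single user has unbounded expected profit.

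\item \textbf{Theorem~\ref{thm:main} (main result).} The Lottery Sequencing Rule is efficient and verifiable for any network of pools and arbitrary transactions. No set of transactions gains more in expectation, at the rule's reference prices, than the arbitrage that existed before the block. If there was none, the miner has no risk-free profit, and not even an expected payoff that is positive in one token and non-negative in the rest. At the same time, each user's expected slippage is bounded by the price movement over the block. For market orders, the expected price is between the opening price and the worse of the opening and closing prices (Corollary~\ref{cor:basket}).

\item \textbf{Corollary~\ref{cor:optimal}.} For any given smooth concave utility of the miner, the rule with suitable reference prices holds the miner to the utility it gets with no users. No sequencing rule does better on any instance.

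\item \textbf{Theorem~\ref{thm:stable}.} These guarantees do not require erratic prices. For $m$ market orders in a smooth pool with $d+1$ tokens, every ordering in the lottery can be made to stay within the displacement of the closing state plus that of $O(\sqrt d\log m)$ orders. Even a single unconstrained ordering may need $\Omega(\sqrt d)$.
\end{enumerate}

The bound on the miner holds in expectation, and by the impossibility theorem of~\cite{fp} it cannot hold in every draw. Our rule runs in polynomial time, whereas the Greedy Sequencing Rule runs in linear time. We do not claim that users are best off reporting truthfully.

\subsection{Technical overview}

Suppose that the pools agree on a price vector $p$ when the block opens. Value their reserves at $p$, and let $V(X)$ be the value at state $X$ minus the value at the opening state. Then $V\ge0$ at every reachable state, and the loss of a transaction is exactly the amount by which it raises $V$. So the transactions in any \emph{prefix} of an ordering make no profit in total, whatever they do. If we knew which transactions were the miner's, we would put them first.

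We do not know this, but duality lets us proceed as if we did. Suppose that every lottery gives some transaction an expected profit. By the minimax theorem, there are non-negative weights on the transactions such that every ordering has positive weighted profit. Now order the transactions by decreasing weight. The weighted profit is then a non-negative combination of the profits of prefixes, so it is not positive, a contradiction. A symmetric fact protects users: the transactions in any \emph{suffix} make no loss in total at the closing prices. One sorted ordering refutes both kinds of dual solution at once. It also serves as a separation oracle, which gives a polynomial time algorithm.

Sorting by weight can put all buys before all sells, and so produce large price swings. We therefore identify how far an ordering may depart from the sorted one. A single transaction may jump the queue if it lowers $V$. More generally, a group may jump the queue if it runs in its own order of weight and stops as soon as $V$ falls below its starting value. These groups may be nested. When the state is far from where the pending transactions will take it, a well-balanced half of them is such a group, by convexity. Each level of nesting halves the group and costs $O(\sqrt d)$ order sizes, which gives Theorem~\ref{thm:stable}.

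\subsection{Related work}

\noindent\textbf{Sequencing rules.} The closest work is~\cite{fp}, whose model we extend. Li et al.~\cite{li} compute optimal miner strategies against the Greedy Sequencing Rule. McLaughlin et al.~\cite{clvr} reduce volatility in a two-token pool by always executing the trade that ends closest to the opening price. Our preference for transactions that lower $V$ follows these greedy rules. All of them are deterministic, so they leave risk-free profits.

\vspace{1mm}\noindent\textbf{Random orderings.} Random permutations have been proposed as a defense in combination with the splitting of transactions~\cite{alpos} or with encryption~\cite{blindperm}. Kulkarni, Diamandis and Chitra~\cite{kdc} bound the effect of reordering on sandwich profits. Our lottery differs from a shuffle in that its probabilities depend on the content of the block, which is necessary in our model by Theorem~\ref{thm:shuffle}.

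\vspace{1mm}\noindent\textbf{Batch settlement.} Batch exchanges can exclude risk-free profits without randomness~\cite{cf,cws}. Their incentive properties are studied in~\cite{cws,trilemma,otter,tight}. They require a new exchange contract and a fixed format for orders. Our rule changes neither.

\vspace{1mm}\noindent\textbf{Cooperative games and vector balancing.} Weber~\cite{weber} proved that every point in the core of a cooperative game is the vector of expected marginal contributions under some random ordering. Sorting by dual weights is the idea in Derks's proof~\cite{derks} of that theorem, and we borrow it. Our setting is not a cooperative game, since the effect of a set of transactions depends on their order. We also need two-sided bounds and control of every realized ordering. Our use of the ellipsoid method follows algorithms for correlated equilibria~\cite{pr,jlb}. Ordering vectors so that their partial sums stay small is the Steinitz problem. The bound $d$ holds in every norm~\cite{gs}, and a recent preprint~\cite{openai} obtains $O(\sqrt d)$ in the Euclidean norm. Those orderings give no control over who profits, and we do not use them. Lemma~\ref{lem:half} is a standard rounding argument in the style of~\cite{bg}.

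\subsection{Paper organization}

Section~\ref{sec:background} describes the exchange and Section~\ref{sec:model} the interaction between users and the miner. Section~\ref{sec:manipulation} has the impossibility results. Section~\ref{sec:rule} defines the Lottery Sequencing Rule and proves the main theorem. Section~\ref{sec:stable} controls prices in every draw, and Section~\ref{sec:conclusion} lists open questions. The appendices prove two standard lemmas.

\section{Background}\label{sec:background}

There are $n$ tokens and finitely many pools. Pool $k$ lists at least two tokens and holds a vector $X^k$ of strictly positive reserves. It has a \emph{potential} $\phi_k$ that is continuous, strictly increasing and quasiconcave on the positive orthant, as in~\cite{fp}. The \emph{state} $X\in\R^N$ concatenates the reserves of all pools. For $Z\in\R^N$, the vector $\overline Z\in\R^n$ adds up the entries of each token over the pools. The \emph{opening state} $X_0$ is the state before the block. A state $X$ is \emph{reachable} if $\phi_k(X^k)=\phi_k(X_0^k)$ for all $k$.

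\begin{definition}[Transaction]
A \emph{transaction} is a deterministic program. Given the list of transactions executed before it in the block, it moves the exchange from the current state to a reachable state, possibly the same one. Its sender receives the difference in reserves.
\end{definition}

This covers market orders, limit orders that may fail, routes through several pools, and programs that trade only after a chosen victim has executed. If one sender requires its transactions to execute in a prescribed order, we treat them as a single transaction.

A \emph{block} $B$ is a set of $m\ge1$ transactions. An \emph{ordering} $T=(T_1,\dots,T_m)$ of $B$ produces states $X_0,X_1,\dots,X_m$. If $i=T_t$, the sender of $i$ receives $\Delta_i(T)=X_{t-1}-X_t$.

A vector $q\in\R^N_{>0}$ \emph{supports} a reachable state $X$ if $q\cdot X'\ge q\cdot X$ for every reachable $X'$. For smooth pools, such a vector lists the marginal prices at $X$. We identify a vector of token prices $p\in\R^n_{>0}$ with the vector in $\R^N$ that repeats $p_j$ in every pool that lists token $j$. The \emph{arbitrage value} of the opening state at $p$ is
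\[
\Arb(p)=\sup\{p\cdot(X_0-X): X\text{ reachable}\}\ \ge 0 .
\]
The opening state is \emph{arbitrage-free} if no reachable $X$ has $0\neq\overline{X_0-X}\ge0$. With a single pool this always holds, because the potential is strictly increasing.

\begin{lemma}[Supporting prices]\label{lem:prices}
Every reachable state has a supporting vector. If $X_0$ is arbitrage-free, there is $p\in\R^n_{>0}$ with $\Arb(p)=0$.
\end{lemma}

The proof is in Appendix~\ref{app:prices}. We call such a $p$ an \emph{opening price}.

Our rule has two public parameters, a \emph{reference price} $p\in\R^n_{>0}$ and a number $A\ge\Arb(p)$. The main case is that $p$ is an opening price and $A=0$, but $p$ could also come from an oracle. We also fix a supporting vector $P(X)$ for each reachable $X$, and call $p'(T)=P(X_m)$ the \emph{closing price} of $T$. Write $z^+=\max\{z,0\}$.

\begin{definition}[Loss and exposure]
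The \emph{loss} and the \emph{exposure} of transaction $i$ in ordering $T$ are
\[
\ell_i(T)=-p\cdot\Delta_i(T),\qquad a_i(T)=\big((p'(T)-p)\cdot\Delta_i(T)\big)^+ .
\]
\end{definition}

The loss is the slippage relative to $p$, and a negative loss is a profit. The exposure is the slippage the same trade would have if it were priced at the close, or zero if prices moved in its favor. Setting $V(X)=p\cdot(X-X_0)$, we have
\begin{equation}\label{eq:V}
\ell_{T_t}(T)=V(X_t)-V(X_{t-1}),\qquad V(X_0)=0,\qquad V(X_t)\ge-A .
\end{equation}

\subsection{Market orders}\label{sec:orders}

Consider one pool, and use token $n$ as the unit of account, so that all price vectors have last entry $1$. A \emph{market order} is a vector $v\in\R^{n-1}$. It withdraws $v_j$ units of each token $j<n$, where a negative amount is a deposit. It pays the amount $c$ of token $n$ that preserves the potential. For $n=2$, the vectors $q$ and $-q$ are the orders $\Buy(q)$ and $\Sell(q)$ of~\cite{fp}.

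If every subset of a block of market orders is feasible, the closing state does not depend on the ordering. Dropping the last entry of the price vectors, we then have
\begin{equation}\label{eq:basket}
\ell_i=c_i-p\cdot v_i,\qquad a_i=(p'\cdot v_i-p\cdot v_i)^+ .
\end{equation}

\subsection{Model discussion}

For statements about running time, we assume that $p$ and $A$ are rational, and that any sequence of transactions can be simulated in polynomial time, with states and closing prices that are rational of polynomial length. The existence statements do not need this assumption.

Fees paid outside the reserves only lower the miner's trading profit, and we ignore them. If fees or rounding errors accumulate in the reserves, the states lie on or above the level sets. Then \eqref{eq:V} still holds. Theorem~\ref{thm:main} remains true with the same proof if we add $\max_t p'\cdot(X_m-X_t)$ to every exposure. This term is zero in the exact model.

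\section{Communication Model}\label{sec:model}

\begin{definition}[Randomized sequencing rule]
A \emph{randomized sequencing rule} assigns to each pair $(X_0,B)$ a non-empty set of \emph{valid} lotteries over the orderings of $B$. It is \emph{efficient} if a valid lottery can be found in polynomial time. It is \emph{verifiable} if validity can be decided in polynomial time.
\end{definition}

\begin{framed}
\begin{center}\bf Trading Game\end{center}
\begin{enumerate}
\item Users send their transactions to the miner, who reads them.
\item The miner forms a block $B$ from any of these transactions and any set $M$ of its own. It commits to $B$ and to a valid lottery $\mu$.
\item A public beacon outputs a random string $r$, which selects $T\sim\mu$.
\item The exchange executes $T$.
\end{enumerate}
\end{framed}

The rule does not see who owns which transaction. The miner learns $r$ only after it commits, as suggested in~\cite{fp}, and it cannot withdraw the block afterwards. Transactions cannot read $\mu$ or $r$. As in~\cite{fp}, the miner controls one block at a time.

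We let the miner choose among the valid lotteries, which only strengthens our guarantees. If we accept only the lottery that our deterministic algorithm computes, the ordering is a function of $(X_0,B,r)$, which is the form of rule that~\cite{fp} asks about.

\subsection{Miner utility}

The miner's \emph{payoff} is the basket $u_0(T)=\sum_{i\in M}\overline{\Delta_i(T)}\in\R^n$. The miner has a \emph{risk-free profit} if $u_0\ge0$ with probability one and $u_0\ne0$ with positive probability. It has an \emph{expected arbitrage} if $0\neq\E[u_0]\ge0$.

A risk-free profit is an expected arbitrage. Excluding only the former would be a weak goal, since an attack that loses with negligible probability is not risk-free. We exclude the latter.

\section{Market Manipulation}\label{sec:manipulation}

We first show that the guarantee of the Greedy Sequencing Rule does not extend beyond two tokens.

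\begin{theorem}\label{thm:three}
Consider the potential $X_1X_2X_3$ at reserves $(3,3,3)$. There is a block of four market orders such that every ordering contains orders $i$ and $j$ with the following properties. Order $i$ trades strictly worse than it would alone, and deleting $i$ from the ordering makes $j$ trade strictly worse.
\end{theorem}

If a user owns $i$ and the miner owns $j$, then both alternatives in the guarantee of~\cite{fp} fail.

\begin{proof}
Take two orders that each buy one unit of token $1$ and two that each sell one unit of token $2$. When the reserves of these tokens are $(x,y)$, a buy pays $27/(x(x-1)y)$ units of token $3$, and a sell earns $27/(xy(y+1))$. Alone, a buy pays $27/18$ and a sell earns $27/36$. Let $j$ be the last order.

Suppose $j$ is a sell, and let $i$ be the second buy. It executes at $(2,3)$ or $(2,4)$, so it pays at least $27/8>27/18$. Order $j$ earns $27/20$ at $(1,4)$. Without $i$ it would earn $27/40$ at $(2,4)$.

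Suppose $j$ is a buy, and let $i$ be the second sell. It executes at $(3,4)$ or $(2,4)$, so it earns at most $27/40<27/36$. Order $j$ pays $27/10$ at $(2,5)$. Without $i$ it would pay $27/8$ at $(2,4)$.
\end{proof}

Next we show that randomness is not enough by itself. An \emph{oblivious shuffle} takes a list of transactions from the miner and permutes the positions, using a distribution that depends only on the length of the list. The uniform shuffle is an example.

\begin{theorem}\label{thm:shuffle}
Consider the potential $X_1X_2$ at reserves $(1,1)$ and one user order $\Buy(q)$ with $0<q<1$. Under any oblivious shuffle, the miner can obtain an arbitrarily large expected amount of token $2$, with no change in its holding of token $1$.
\end{theorem}

\begin{proof}
Withdrawing a net amount $y<1$ of token $1$ costs $C(y)=y/(1-y)$. The miner adds $\Buy(x)$ and $\Sell(x)$ with $0<x<1-q$. No order fails, and the miner receives the user's payment minus $C(q)$.

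If the miner lists the three orders in uniformly random order, then the execution ordering is uniform. The net amount withdrawn before the user executes is $0$, $x$ or $-x$, with probabilities $2/3$, $1/6$ and $1/6$. The miner's expected gain is therefore
\[
\tfrac16\big[C(q+x)-C(x)+C(q-x)-C(-x)-2C(q)\big].
\]
Some fixed list does at least this well. As $x\to1-q$, the term $C(q+x)$ tends to infinity and the other terms stay bounded.
\end{proof}

\section{Lottery Sequencing Rule}\label{sec:rule}

The rule imposes one condition on expectations and one on individual draws.

\begin{definition}[Balanced lottery]
A lottery over the orderings of $B$ is \emph{balanced} if
\[
\sum_{i\in B}\big(-\E[\ell_i]\big)^+\le A\qquad\text{and}\qquad \E[\ell_i]\le\E[a_i]\quad\text{for all }i\in B .
\]
\end{definition}

When $A=0$, this says that $0\le\E[\ell_i]\le\E[a_i]$ for every $i$.

\begin{definition}[Greedy ordering]
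An ordering is \emph{greedy} if, whenever $T_t$ has non-negative loss, no later transaction would have had negative loss in position $t$.
\end{definition}

\begin{framed}
\begin{center}\bf Lottery Sequencing Rule\end{center}
A lottery is valid for $(X_0,B)$ if it is balanced and its support consists of at most $2m+2$ orderings, all of them greedy.
\end{framed}

\begin{example}\label{ex:two}
Take the potential $X_1X_2$ at reserves $(2,2)$, with $p=(1,1)$, $A=0$ and $B=\{\Buy(1),\Sell(1)\}$. If the buy goes first, both orders trade at price $2$. If the sell goes first, both trade at price $2/3$. A fair coin gives the seller an expected profit of $1/3$. The valid lottery puts the buy first with probability $1/4$, so that the expected price is $1$.
\end{example}

It is not evident that a valid lottery exists for every block, and this is the main content of our theorem.

\begin{theorem}\label{thm:main}
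For every exchange, reference price $p$ and $A\ge\Arb(p)$, every block has a valid lottery, and the Lottery Sequencing Rule is efficient and verifiable. For every block and every valid lottery, the following hold.
\begin{enumerate}
\item \textbf{No extraction.} Whichever transactions the miner owns, $p\cdot\E[u_0]\le A$. In particular, if $p$ is an opening price and $A=0$, the miner has no expected arbitrage and no risk-free profit.
\item \textbf{Execution quality.} Every transaction $i$ satisfies $\E[\ell_i]\le\E[a_i]$.
\item \textbf{Greediness.} In every draw, a transaction executes at a loss only if no pending transaction could execute at a profit in its place.
\end{enumerate}
\end{theorem}

Part 3 excludes the classical sandwich in every draw. After the miner buys from the opening state of a constant product pool, its matching sell would profit, so the victim's buy cannot come next.

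\subsection{Priorities}

A \emph{priority} $\pi$ is a linear order on $B$. A \emph{cut} of $\pi$ is a partition $B=H\cup L$ in which every member of $H$ has higher priority than every member of $L$. Either part may be empty. For $S\subseteq B$, write $\ell(S)=\sum_{i\in S}\ell_i(T)$ and $a(S)=\sum_{i\in S}a_i(T)$.

\begin{definition}[Respecting a priority]
An ordering \emph{respects} $\pi$ if for every cut $(H,L)$ there is a time $\tau\in\{0,\dots,m\}$ such that all of $H$ executes by time $\tau$, and the members of $L$ that execute by time $\tau$ have total loss at most $0$.
\end{definition}

\begin{lemma}[Priority Lemma]\label{lem:priority}
If $T$ respects $\pi$, then every cut $(H,L)$ satisfies $\ell(H)\ge-A$ and $\ell(L)\le a(L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, the first $\tau$ transactions have total loss $V(X_\tau)\ge-A$. They consist of $H$ and of members of $L$ with total loss at most $0$. Hence $\ell(H)\ge-A$.

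The transactions after time $\tau$ all belong to $L$. The closing price supports $X_m$, so $p'\cdot(X_\tau-X_m)\ge0$. Therefore
\[
\ell(L)\le-p\cdot(X_\tau-X_m)\le(p'-p)\cdot(X_\tau-X_m)=\sum_{t>\tau}(p'-p)\cdot\Delta_{T_t}\le a(L).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:greedy}
Given $\pi$, one can find in polynomial time a greedy ordering that respects $\pi$.
\end{lemma}

\begin{proof}
Build the ordering one step at a time. If some pending transaction would have negative loss, execute the one with highest priority among these. Otherwise execute the pending transaction with highest priority. The result is greedy.

Given a cut $(H,L)$, let $\tau$ be the position of the last member of $H$, or $0$ if $H$ is empty. A member of $L$ that executes before time $\tau$ was chosen while a transaction of higher priority was pending. So its loss is negative.
\end{proof}

\subsection{From priorities to lotteries}

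\begin{theorem}[Lottery Theorem]\label{thm:lottery}
Let $\mathcal O$ be a procedure that maps each priority to an ordering that respects it. Then there is a balanced lottery supported on at most $2m+2$ outputs of $\mathcal O$. If $\mathcal O$ runs in deterministic polynomial time, such a lottery can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
For a non-empty set $\mathcal T$ of orderings, consider the following system in non-negative variables $(\mu_T)_{T\in\mathcal T}$ and $(g_i)_{i\in B}$:
\begin{equation}\label{eq:primal}
\begin{gathered}
\sum_T\mu_T=1,\qquad \sum_i g_i\le A,\\
g_i+\sum_T\mu_T\,\ell_i(T)\ge0,\qquad \sum_T\mu_T\big(a_i(T)-\ell_i(T)\big)\ge0\qquad(i\in B).
\end{gathered}
\end{equation}
In any solution, $\mu$ is a balanced lottery. There are $2m+2$ constraints besides non-negativity, so a basic solution has at most $2m+2$ non-zero variables.

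By Farkas' lemma, \eqref{eq:primal} is feasible if and only if the following polyhedron $D(\mathcal T)$ is empty. Its points are the triples $(\alpha,\beta,\lambda)\in\R^B\times\R^B\times\R$ with $0\le\alpha_i\le\lambda$ and $\beta_i\ge0$ for all $i$, and
\begin{equation}\label{eq:dual}
\lambda A+\sum_i(\alpha_i-\beta_i)\,\ell_i(T)+\sum_i\beta_i\,a_i(T)\le-1\qquad\text{for all }T\in\mathcal T .
\end{equation}

\emph{Existence.} Fix $(\alpha,\beta,\lambda)$ with $0\le\alpha_i\le\lambda$ and $\beta_i\ge0$, and put $w=\alpha-\beta$. Let $\pi$ rank the transactions by decreasing $w_i$, and let $T=\mathcal O(\pi)$. Then
\[
\sum_i w_i\ell_i(T)=\int_0^\infty\ell(\{i:w_i>\theta\})\,d\theta-\int_0^\infty\ell(\{i:w_i<-\theta\})\,d\theta .
\]
The set $\{i:w_i>\theta\}$ is the high part of a cut, and it is empty for $\theta\ge\lambda$. By Lemma~\ref{lem:priority}, the first integral is at least $-\lambda A$. The set $\{i:w_i<-\theta\}$ is the low part of a cut. By the same lemma, the second integral is at most
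\[
\int_0^\infty a(\{i:w_i<-\theta\})\,d\theta=\sum_i(-w_i)^+a_i(T)\le\sum_i\beta_i\,a_i(T).
\]
So the left side of \eqref{eq:dual} is non-negative for this $T$. If $\mathcal T^*$ denotes the set of all outputs of $\mathcal O$, it follows that $D(\mathcal T^*)$ is empty. Hence \eqref{eq:primal} is feasible for $\mathcal T^*$.

\emph{Computation.} We use the following form of the ellipsoid method~\cite[Theorem~6.4.1]{gls}. Given a separation oracle for a rational polyhedron, and a bound on the encoding length of each of its defining inequalities, one can decide emptiness in deterministic oracle-polynomial time.

The argument above is a separation oracle for $D(\mathcal T^*)$. Return a violated constraint among $0\le\alpha_i\le\lambda$ and $\beta_i\ge0$ if there is one, and otherwise return the constraint \eqref{eq:dual} for $\mathcal O(\pi)$. The method reports that $D(\mathcal T^*)$ is empty, after the oracle has produced a set $\mathcal T$ of polynomially many orderings. Every answer in this run is also a correct answer for $D(\mathcal T)$, which has the same bound on encoding length. So $D(\mathcal T)$ is empty as well. System \eqref{eq:primal} for $\mathcal T$ is thus feasible and of polynomial size, and we compute a basic solution.
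\end{proof}

\subsection{The Lottery Sequencing Rule is verifiable}

\begin{framed}
\begin{center}\bf Verifier for the Lottery Sequencing Rule\end{center}
\begin{enumerate}
\item Check that $\mu$ is a probability distribution on at most $2m+2$ orderings of $B$.
\item Simulate each of these orderings. Record all losses and exposures, and check that the ordering is greedy.
\item Check the $m+1$ inequalities that define a balanced lottery.
\end{enumerate}
\end{framed}

The verifier solves no linear program. It needs $O(m^2)$ transaction executions to check balance and $O(m^3)$ to check greediness. Once $r$ is public, anyone can also check that the executed ordering is the one that $r$ selects.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lottery} to the procedure of Lemma~\ref{lem:greedy}. This shows that a valid lottery exists and can be found in polynomial time. The verifier above decides validity. Parts 2 and 3 are part of the definition of validity. For part 1, any set $M\subseteq B$ satisfies
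\[
p\cdot\E[u_0]=-\sum_{i\in M}\E[\ell_i]\le\sum_{i\in B}\big(-\E[\ell_i]\big)^+\le A .
\]
Since $p$ is strictly positive, an expected arbitrage would have $p\cdot\E[u_0]>0$. This is impossible when $A=0$.
\end{proof}

\subsection{Execution quality and optimality}

\begin{corollary}\label{cor:basket}
Consider one pool with $p=P(X_0)$ and $A=0$, and a block of market orders of which every subset is feasible. Under any valid lottery, the payment $c_i$ of each order satisfies
\[
p\cdot v_i\ \le\ \E[c_i]\ \le\ \max\{p\cdot v_i,\ p'\cdot v_i\}.
\]
\end{corollary}

\begin{proof}
Substitute \eqref{eq:basket} into $0\le\E[\ell_i]\le\E[a_i]$.
\end{proof}

The closing price $p'$ depends only on $\sum_i v_i$. So a miner that inserts round trips, of any number and size, does not change any user's bounds. If the orders net to zero, every order trades at exactly the opening price in expectation. By comparison, under the Greedy Sequencing Rule a profit-maximizing miner can make each of these users pay its full standalone slippage~\cite{li}.

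\begin{corollary}\label{cor:optimal}
Let the miner's utility $U:\R^n\to\R$ be concave and differentiable, with strictly positive gradient. Suppose $u^*$ maximizes $U$ among the trades $\overline{X_0-X}$ with $X$ reachable. Take $p=\nabla U(u^*)$ and $A=\Arb(p)$. Then every block and valid lottery satisfy $\E[U(u_0)]\le U(u^*)$. Under every sequencing rule, the miner can obtain $U(u^*)$.
\end{corollary}

\begin{proof}
By Appendix~\ref{app:prices}, the reachable trades lie in a convex set $F$, each point of which is dominated by a reachable trade. So $u^*$ maximizes $U$ over $F$, and the first-order condition gives $\Arb(p)=p\cdot u^*$. By concavity and Theorem~\ref{thm:main},
\[
\E[U(u_0)]\le U(u^*)+p\cdot(\E[u_0]-u^*)\le U(u^*).
\]
Under any rule, the miner obtains $u^*$ from a block that holds only its own trade.
\end{proof}

No rule is optimal for all utilities at once. In Example~\ref{ex:two}, denying both orders a profit at prices $(1,1)$ forces the expected price to be $1$. A miner with prices $(4,1)$ then gains $3$ by owning the buy, although $\Arb((4,1))=2$. Such a miner is a real counterparty to the seller and pays the opening price in expectation. The guarantees to users, and the absence of expected arbitrage, do not depend on the miner's utility.

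\section{Price Stability in Every Draw}\label{sec:stable}

We now replace greediness with a quantitative bound on every ordering in the lottery. Throughout this section $p$ is an opening price and $A=0$, so $V\ge0$.

Choose a unit of account in each pool. A reachable state is determined by the vector $y\in\R^d$ of net withdrawals from the other reserves. For a single pool, $d=n-1$. We view $V$ as a function of $y$, and measure the displacement of the exchange by $\rho(y)=\sqrt{V(y)}$. Norms are Euclidean, and $v(G)=\sum_{i\in G}v_i$.

\begin{definition}[Regular block]
A block is \emph{$(\delta,\eta,\Lambda)$-regular} if the following hold.
\begin{enumerate}
\item Each transaction $i$ has a nominal vector $v_i$ with $\|v_i\|\le\delta$. In every ordering, $i$ changes $y$ by a vector that has norm at most $\delta$ and is within $\eta$ of $v_i$.
\item Every point of the ball $K=\{y:\|y\|\le m\delta\}$ describes a reachable state, and $\rho$ is $\Lambda$-Lipschitz on $K$.
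\end{enumerate}
\end{definition}

Market orders have $\eta=0$. A swap or route whose effect is an $O(\delta)$-Lipschitz function of $y$ has $\eta=O(m\delta^2)$. The term $m\eta$ below is then of second order in the volume $m\delta$.

The function $V$ is convex on $K$. Indeed, an average of two reachable states lies on or above each level set, so the reserve of each unit of account is a convex function of $y$. If $\kappa_1I\preceq\nabla^2V\preceq\kappa_2I$ on $K$ with $\kappa_1>0$, as holds for product potentials, one may take $\Lambda=\kappa_2/\sqrt{2\kappa_1}$. In that case $\rho(y)$ is within constant factors of $\|y\|$.

\begin{theorem}\label{thm:stable}
Let $B$ be $(\delta,\eta,\Lambda)$-regular, and put $s=\lceil\sqrt d\,\rceil$. There is a balanced lottery on at most $2m+2$ orderings such that, in each of them and at every time $t$,
\begin{equation}\label{eq:stable}
\rho(y_t)\le\rho(v(B))+3\Lambda\delta s\,\big(1+\lfloor\log_2m\rfloor\big)+6\Lambda m\eta .
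\end{equation}
Given rational $v_i,\delta,\eta,\Lambda$ and a polynomial time algorithm that evaluates $V$ exactly, the lottery can be found and verified in polynomial time.
\end{theorem}

Parts 1 and 2 of Theorem~\ref{thm:main} and both corollaries use only balance, so they hold for every balanced lottery, including this one.

For market orders, $v(B)$ is the closing state, so the first term of \eqref{eq:stable} is unavoidable. The second term is optimal up to the logarithm. To see this, take a pool with $V(y)=\|y\|^2$ near $0$, so that $\Lambda=1$. The potential $X_n+\sum_{j<n}f(X_j)$ has this property for a suitable concave $f$. Let the orders be the $d+1$ vertices of a small regular simplex of radius $\delta$ centered at $0$. Then $v(B)=0$, while any $k$ of the orders have a sum of squared norm $\delta^2k(d+1-k)/d$. Every ordering therefore reaches $\rho\ge\delta\sqrt d/2$.

The proof of Theorem~\ref{thm:stable} uses the following lemma, proved in Appendix~\ref{app:half}.

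\begin{lemma}[Halving Lemma]\label{lem:half}
Given vectors $(v_i)_{i\in G}$ in $\R^d$ of norm at most $\delta$, one can find in deterministic polynomial time a set $G'=\Half(G)\subseteq G$ with $|G'|\le|G|/2$ and $\|v(G')-v(G)/2\|\le\delta\sqrt d/2$.
\end{lemma}

Fix a priority $\pi$. We build an ordering by calling $\Descend(B,0)$, defined below. The variable $y$ always denotes the current state of the simulation.

\begin{framed}
\begin{center}\bf Procedure $\Descend(G,\theta)$\end{center}
Let $k=|G|$ and $h=2\Lambda(\delta s+k\eta)$. These values stay fixed during the call.

\noindent While $G\neq\emptyset$ and $\rho(y)\ge\theta$, make one of the following \emph{moves}.
\begin{enumerate}
\item \emph{Inner call.} If $\rho(y)>\rho(y+v(G))+h$, call $\Descend(\Half(G),\rho(y))$. Then remove from $G$ the transactions that this call executed.
\item \emph{Lead step.} Otherwise, execute the member of $G$ with highest priority and remove it from $G$.
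\end{enumerate}
\end{framed}

Every point at which we evaluate $\rho$ is a sum of at most $m$ vectors of norm at most $\delta$, so it lies in $K$.

\begin{claim}\label{cl:descend}
Suppose an inner call starts at $y$ with the set $G'=\Half(G)$. Then $\rho(y+v(G'))<\rho(y)$. The call executes at least one transaction and ends with $\rho$ strictly below its threshold $\rho(y)$.
\end{claim}

\begin{proof}
Let $k$ and $h$ be the values in the parent call, and write $\rho_x=\rho(y+x\,v(G))$. Then $\rho_0>\rho_1+h$. Since $V$ is convex, $\rho_{1/2}^2\le(\rho_0^2+\rho_1^2)/2<\rho_0^2$. Hence
\[
\rho_0-\rho_{1/2}=\frac{\rho_0^2-\rho_{1/2}^2}{\rho_0+\rho_{1/2}}\ge\frac{\rho_0^2-\rho_1^2}{4\rho_0}\ge\frac{\rho_0-\rho_1}{4}>\frac h4 .
\]
By Lemma~\ref{lem:half} and $|G'|\le k/2$,
\begin{equation}\label{eq:target}
\rho(y+v(G'))\le\rho_{1/2}+\frac{\Lambda\delta s}{2}<\rho_0-\frac{\Lambda k\eta}{2}\le\rho_0-\Lambda|G'|\eta .
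\end{equation}
This proves the first statement and shows that $G'\ne\emptyset$.

We prove the rest by induction on $|G'|$. The calls made by this call have smaller sets, so each of its moves ends and executes at least one transaction. Hence its loop ends. If it ends because $G'$ is exhausted, the final point is within $|G'|\eta$ of $y+v(G')$, and \eqref{eq:target} gives $\rho<\rho_0$ there. Otherwise $\rho<\rho_0$ by the loop condition. In both cases $\rho$ has changed, so some transaction was executed.
\end{proof}

The outer call has threshold $0$, so it executes all of $B$.

\begin{claim}\label{cl:respect}
The resulting ordering respects $\pi$.
\end{claim}

\begin{proof}
Fix a cut $(H,L)$. For a given call, let $\tau$ be the time at which it finishes its last move that executes a member of $H$. If there is no such move, let $\tau$ be the starting time of the call. Whenever this call begins a move before time $\tau$, its set $G$ still contains a member of $H$. So each of its own lead steps up to time $\tau$ executes a member of $H$. The members of $L$ that it executes by time $\tau$ thus all belong to its inner calls.

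We show by induction on the size of the set that, in every inner call, the members of $L$ have total loss at most $0$. Those executed by time $\tau$ have total loss at most $0$, by the previous paragraph and the induction hypothesis. If the call ends at time $\tau$, we are done. Otherwise the loop condition held at time $\tau$, so $V(y_\tau)\ge\theta^2$. By Claim~\ref{cl:descend}, the call ends with $V<\theta^2$. The transactions that it executes after time $\tau$ all belong to $L$, and by \eqref{eq:V} their total loss is negative. This completes the induction.

Now take $\tau$ for the outer call. All of $H$ executes by time $\tau$. The members of $L$ that execute by time $\tau$ belong to inner calls completed by that time, so their total loss is at most $0$.
\end{proof}

\begin{claim}\label{cl:bound}
The resulting ordering satisfies \eqref{eq:stable}.
\end{claim}

\begin{proof}
Consider a call with initial size $k$. Define its \emph{level} $R$ as the value of $\max\{\rho(y),\rho(y+v(G))\}$ when it starts. Executing a transaction and removing it from $G$ moves $y+v(G)$ by at most $\eta$. So $\rho(y+v(G))\le R+\Lambda k\eta$ at the start of each move.

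A lead step therefore starts with $\rho\le R+\Lambda k\eta+h$, and it raises $\rho$ by at most $\Lambda\delta$. An inner call ends with a lower $\rho$ than it starts with. So at the start and end of every move of this call,
\[
\rho(y)\le R+\Lambda k\eta+h+\Lambda\delta\le R+3\Lambda(\delta s+k\eta).
\]
By Claim~\ref{cl:descend}, the level of an inner call equals the value of $\rho$ at its start, so it obeys the same bound.

The outer call has level $\rho(v(B))$ and depth $0$. A call at depth $j$ has $1\le k\le m/2^j$, so $j\le\lfloor\log_2m\rfloor$. Every $y_t$ with $t\ge1$ is the end of a lead step of some call. Summing over the depths gives
\[
\rho(y_t)\le\rho(v(B))+\sum_{j=0}^{\lfloor\log_2m\rfloor}3\Lambda\big(\delta s+m\eta/2^j\big),
\]
which implies \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
There are $m$ lead steps. Calls at the same depth execute disjoint non-empty sets of transactions, so there are at most $m\log_2m$ inner calls. Each comparison has the form $\sqrt{b_1}>\sqrt{b_2}+b_3$ with rational $b_1,b_2,b_3\ge0$, and can be decided exactly by squaring. So the procedure runs in polynomial time.

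By Claim~\ref{cl:respect}, we may use it as $\mathcal O$ in Theorem~\ref{thm:lottery}. By Claim~\ref{cl:bound}, every ordering in the resulting lottery satisfies \eqref{eq:stable}. The verifier checks \eqref{eq:stable} in place of greediness.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Deterministic sequencing cannot remove the miner's profits, and neither can an oblivious shuffle. A lottery fitted to the block removes them in expectation, for any number of tokens and pools and without changing the exchange. The same lottery bounds each user's expected slippage, and for regular blocks it can keep prices stable in every draw. Several questions remain.
\begin{itemize}
\item Our algorithm uses the ellipsoid method. \emph{Can a balanced lottery be sampled and verified in nearly linear time, at least for market orders?}
\item The Steinitz bound does not depend on the number of vectors. \emph{Is the factor $\log m$ in Theorem~\ref{thm:stable} necessary for balanced lotteries?}
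\item A limit order that fails has zero loss, so balance says nothing about how often it is filled. \emph{Which guarantees on fill rates are compatible with balance?}
\item A miner that builds consecutive blocks can move the opening price of the second one. \emph{What can a sequencing rule guarantee against such a miner without a price oracle?}
\end{itemize}

\appendix

\section{Proof of the Supporting Prices Lemma}\label{app:prices}

Let $W_k=\{Z>0:\phi_k(Z)\ge\phi_k(X_0^k)\}$, which is convex because $\phi_k$ is quasiconcave. Let $F\subseteq\R^n$ be the set of trades $\overline{X_0-X}$ with $X^k\in W_k$ for all $k$. Then $F$ is convex and contains $0$.

If $Z\in W_k$, then $tZ<X_0^k$ for small $t>0$, so $\phi_k(tZ)<\phi_k(X_0^k)$. By continuity, some $t\in(0,1]$ puts $tZ$ on the level set. Hence every point of $F$ is dominated by a reachable trade.

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
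We begin with the second statement. Call two pools adjacent if they share a token. By treating each connected component separately, we may assume that the pools are connected and list all $n$ tokens.

Since $X_0$ is arbitrage-free, $F$ contains no strictly positive vector. Separating $F$ from the open positive orthant gives $p\ge0$, $p\ne0$, with $p\cdot u\le0$ for all $u\in F$. In particular, $X_0^k$ minimizes the value at $p$ over $W_k$, for each $k$.

Suppose pool $k$ lists tokens $j$ and $j'$ with $p_j>0=p_{j'}$. Add one unit of $j'$ to $X_0^k$ and remove a small amount of $j$. The result is in $W_k$, by strict monotonicity and continuity, and it has smaller value. This is a contradiction. By connectivity, $p$ is strictly positive, and $\Arb(p)=0$.

For the first statement, apply the second to each pool on its own, with the given reachable state in place of $X_0$. Then concatenate the resulting vectors.
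\end{proof}

\section{Proof of the Halving Lemma}\label{app:half}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Compute a vertex $x$ of the polytope $\{x\in[-1,1]^G:\sum_ix_iv_i=0\}$, which contains $0$. At most $d$ coordinates of $x$ lie strictly between $-1$ and $1$. Choose independent signs $\varepsilon_i\in\{-1,1\}$ with $\E[\varepsilon_i]=x_i$. Then
\[
\E\Big\|\sum_i\varepsilon_iv_i\Big\|^2=\sum_i(1-x_i^2)\|v_i\|^2\le d\delta^2 .
\]
The method of conditional expectations finds signs with $\|\sum_i\varepsilon_iv_i\|\le\delta\sqrt d$. Let $G'$ be the smaller of the two sign classes. Then $|G'|\le|G|/2$ and $v(G')-v(G)/2=\pm\frac12\sum_i\varepsilon_iv_i$.
\end{proof}

\end{document}
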